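\documentclass[12pt,envcountsame,envcountsect]{llncs}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{paralist}
\usepackage{xspace}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand\binstretch{{\sc Online Bin Stretching}\xspace}
\newcommand\calA{{\mathcal A}}
\newcommand\calB{{\mathcal B}}
\newcommand\calL{{\mathcal L}}
\newcommand\hw{\widehat w}
\newcommand\mycase[1]{\vspace{1ex}\noindent{\bf #1}}
\newcommand\algobox[1]{\begin{center}\fbox{\parbox[c]{0.95\textwidth}{#1}}\end{center}}

\begin{document}

\title{Online Bin Stretching Below $\mathbf{1.5}$\\ for Every Number of Bins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In \binstretch, items that are known to fit into $m$ unit bins must be assigned online to $m$ bins of capacity $R$, with $R$ as small as possible. For general $m$ the best known value is $R=3/2$. Smaller values are known only for $m\le 8$ and for $m$ in the thousands and beyond.

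We give a deterministic algorithm with $R<3/2-1/(400m)$ for every $m$. Thus $3/2$ is not optimal for any number of bins. Together with the known algorithm for large $m$, this shows that a single constant below $3/2$ works for all $m$.
\end{abstract}

\section{Introduction}

An algorithm for {\sc Online Bin Packing} pays for its lack of foresight by opening extra bins. In \binstretch, defined by Azar and Regev~\cite{AR}, it pays with extra capacity. The algorithm is told that the input fits into $m$ bins of size $1$. It gets exactly $m$ bins, each of size $R$, and it must place every item on arrival. The number $R$ is its \emph{stretching factor}. In scheduling terms, this is online makespan minimization on $m$ identical machines with known optimum. We write $R(m)$ for the infimum of the stretching factors of deterministic algorithms for $m$ bins.

The value $3/2$ is a natural barrier. At this capacity, any item that fits twice into an optimal bin fits three times into an online bin, and it can share an online bin with any other item. Both properties fail at every smaller capacity.

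\smallskip\noindent{\bf History.}
Kellerer et al.~\cite{KKST} showed that $R(2)=4/3$. Azar and Regev~\cite{AR} proved $4/3\le R(m)\le 1.625$ for all $m\ge2$. The general upper bound was lowered to $11/7$ by Kellerer and Kotov~\cite{KK}, to $26/17$ by Gabay et al.~\cite{GKB}, and to $3/2$ by B\"ohm, Sgall, van Stee and Vesel\'y~\cite{BSSV}, who asked whether one can go below $3/2$.

This has been done at the two ends of the range of $m$. For three bins, $R(3)\le 11/8$~\cite{three}, and Lieskovsk\'y~\cite{L} found algorithms below $3/2$ for $4\le m\le 8$ by computer search. B\"ohm, Lieskovsk\'y, Schmitt, Sgall and van Stee~\cite{BLSSS} proved that
\begin{equation}\label{eq:known}
R(m)\le 139/93<1.495\qquad\text{for all } m\ge 60000,
\end{equation}
and they note that their algorithm achieves $3/2-1/372$ for $m\ge3300$. Their method needs many bins, because it tolerates a constant number of poorly filled ones. They point out that beating $3/2$ for \emph{all} $m$ appears much harder. For $9\le m<3300$, the best bound has remained $3/2$.

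\smallskip\noindent{\bf Our contributions.}
We answer this question. One algorithm achieves a stretching factor below $3/2-1/(400m)$ for every $m$. With~\eqref{eq:known} we obtain $\sup_m R(m)<3/2$, the first improvement of the general upper bound of~\cite{BSSV}. The margin is small, and for large $m$ the algorithm of~\cite{BLSSS} is better than ours. We do not determine $R(m)$.

Our starting point is~\cite{BSSV}, which in turn uses the two-phase scheme of~\cite{KK,GKB}. From~\cite{BSSV} we take the blocks of three regular bins and one empty bin, First Fit from both ends of a list, a weight that adds a count of large items to the size, a value function, and the notions of critical and final bin. From~\cite{BLSSS} we take the special treatment of items close to a half and to a quarter of a bin, including the idea of mixing single and paired quarter items in a fixed ratio. The new part is a way to combine these ideas so that all poorly filled bins together cost strictly less than the item on which the algorithm fails.

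\smallskip\noindent{\bf Related work.}
Lower bounds above $4/3$ for $3\le m\le 8$ were found by computer search~\cite{GBK,BS,LRCB}. Randomized algorithms for few bins are studied in~\cite{LCB}. If only the total size of the jobs is known, the optimal ratio tends to about $1.585$ as $m$ grows~\cite{AH,KKG}.

\subsection{Definitions and notation}

\noindent{\bf Input:} a number of bins $m$, followed by items that arrive one at a time. Item $i$ has size $s(i)\in(0,1]$.

\noindent{\bf Guarantee:} the items can be partitioned into $m$ sets of total size at most $1$ each.

\noindent{\bf Output:} an assignment of the items to $m$ bins, made irrevocably on arrival, in which each bin has total size at most $R$.

\smallskip
The size $s(B)$ of a bin $B$ is the total size of its items. Other functions of items are extended to bins, and functions of bins to sets of bins, by summation.

\section{Algorithm}

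Fix $m$ and put
\[
\theta=\frac1{48m}.
\]
We scale the items so that the optimal bins have capacity $12+\theta$. The bins of the algorithm have capacity $18$.

In the first phase we keep small items in bins of size just below $6$, where any item can still be added. We stop when there are about three such bins per empty bin. In the second phase we fill these bins in blocks. This is the plan of~\cite{BSSV}, which handles $\theta=0$. Three difficulties appear when $\theta>0$.

First, items of size about $3$ can neither all be kept alone nor all be paired. A single one wastes space, and a pair leaves no room for the largest items. We pair some of them and put each pair at a fixed position inside a block.

Second, items of size about $6$ form additional classes, and each class with bins of its own leaves another half-filled bin. We therefore pack all items between about $3$ and $9$ by a single run of First Fit, which continues into the second phase.

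Third, the final inequality of~\cite{BSSV} has no slack, while we lose $O(\theta)$ in every bin. We prove an inequality with slack $1/4$. We use two weight functions, and choose between them according to the position of the first poorly filled bin.

\begin{theorem}\label{thm:main}
For every $m\ge1$ there is a deterministic algorithm for \binstretch with stretching factor
\[
\frac{18}{12+\theta}=\frac32-\frac{3}{1152m+2}<\frac32-\frac1{400m}.
\]
\end{theorem}

Using Theorem~\ref{thm:main} for $m<60000$ and~\eqref{eq:known} otherwise, we get the following.

\begin{corollary}
For every $m$ we have $R(m)\le 3/2-4\cdot10^{-8}$.
\end{corollary}

The rest of this section proves the theorem. Each item has a type, a \emph{value} $v$ and a \emph{count} $k$:
\[
\begin{array}{l|c|c|c}
\text{type}&s(i)&\ v(i)\ &\ k(i)\ \\ \hline
\text{small}&(0,\,3-5\theta]&0&0\\
\text{quarter}&(3-5\theta,\,3+\theta]&0&0\\
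\text{medium}&(3+\theta,\,6-\theta]&1&0\\
\text{half}&(6-\theta,\,6+2\theta]&3/2&1/2\\
\text{large}&(6+2\theta,\,9]&2&1\\
\text{huge}&(9,\,12+\theta]&3&1
\end{array}
\]
Medium, half and large items are called \emph{bulky}. A huge item is a \emph{top} item if its size exceeds $12-2\theta$.

\begin{definition}
For $\beta\in\{0,1\}$, the \emph{weight} of a bin $B$ is
\[
w_\beta(B)=s(B)+\beta\,k(B)-(12+\beta)+10\theta .
\]
\end{definition}

The term $10\theta$ absorbs the errors of order $\theta$ in all the estimates below.

\begin{lemma}\label{l:opt}
Distribute the items of a valid input among $m$ bins of unlimited capacity. Then the total value is at most $3m$, and the total weight $w_\beta$ is less than $1/4$.
\end{lemma}
\begin{proof}
Each of the following has size more than $12+\theta$: a huge item with a bulky or huge item; a large item with a half or large item; a half or large item with two more bulky items; four bulky items. Hence each optimal bin has $v\le3$ and $k\le1$. The total weight is therefore at most $\theta m+10\theta m=11/48$.
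\qed
\end{proof}

\noindent{\bf First phase.}
The first phase uses the following bins.

\begin{definition}\label{d:types}~
\begin{compactitem}
\item {\bf Empty bins.}
\item {\bf Tiny bins:} non-empty bins of size at most $3-5\theta$.
\item {\bf Regular bins:} bins of size in $(3-5\theta,\,6-4\theta]$ that contain only small and quarter items and are not double. A regular bin is \emph{low} if its size is at most $4-4\theta$, and \emph{single} if its size is at most $3+\theta$.
\item {\bf Double bins:} former single bins that have received a quarter item by rule~{\rm(4)} below and nothing since. Their size is in $(6-10\theta,\,6+2\theta]$.
\item {\bf Bulky bins:} non-empty bins that contain only bulky items.
\item {\bf Huge-item bins:} bins that contain a huge item. Such a bin is \emph{unfinished} if its size is less than $12-5\theta$.
\end{compactitem}
\end{definition}

Let $e$, $r$, $\ell$ and $d$ be the current numbers of empty, regular, low and double bins. Let $h$ count the double bins that have received a huge item in this phase. Let $t$ count the regular bins that have received a top item in this phase.

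\algobox{{\bf First-phase algorithm:}

While $r<3e$, pack the next item $i$ by the first rule that applies.
\begin{compactenum}[(1)]
\item $i$ is huge. If $i$ is not a top item and there is a double bin, use a double bin. Otherwise use a regular bin if there is one, else a tiny bin if there is one, else an empty bin.
\item $i$ is bulky. Use the earliest opened bulky bin where $i$ fits, or an empty bin if it fits in none.
\item There is an unfinished bin. Use it.
\item $i$ is a quarter item and $\ell\ge3d+2$. Use a single bin.
\item $i$ is small and some regular bin $A$ has $s(A)+s(i)\le6-4\theta$. Use the fullest such bin.
\item Use a tiny bin if there is one, else an empty bin.
\end{compactenum}}

\begin{lemma}\label{l:first}
In the first phase every item is packed, every bin is of a type from Definition~\ref{d:types}, and the following holds.
\begin{compactenum}[\rm(i)]
\item If there is an unfinished bin, there is no tiny, regular or double bin.
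\item There is at most one tiny bin. If it exists, then $\ell\le1$.
\item $\ell\le 3d+3h+2$ and $3d\le r+t+2$.
\item When the phase ends, $3e\le r\le 3e+3$.
\end{compactenum}
\end{lemma}
\begin{proof}
While $r<3e$, an empty bin exists. The size ranges show that each item fits where it is sent and that the resulting bin is of a listed type. That rule~(4) finds a single bin is shown below.

(i) An unfinished bin can only arise when a huge item that is not a top item goes to the tiny bin or to an empty bin. After this step there is no tiny, regular or double bin, and rule~(3) prevents new ones while an unfinished bin exists.

(ii) A tiny bin is opened only if there is none. There is no single bin at that moment either, since any small item can be added to a single bin by rule~(5). While the tiny bin exists, no other bin becomes regular. So no single bin exists during this time.

Next we show that at most one low bin is not single. Suppose that $A$ is such a bin and that another bin $B$ becomes one by receiving an item $i$. A small item that cannot be added to $A$ by rule~(5) has size more than $2$. If $B$ was single, then $i$ is such an item, as $A$ is fuller than $B$. If $B$ was tiny, then $A$ was already regular when $B$ was opened, so both $i$ and the first item of $B$ have size more than $2$. In both cases $s(B)>4$, a contradiction. This proves (ii). It also shows that a single bin exists whenever $\ell\ge2$.

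(iii) The number $\ell$ grows in two ways only. Either the tiny bin becomes regular, and then $\ell\le2$ afterwards. Or a quarter item goes to an empty bin, and then $\ell\le3d+1$ before. When $d$ drops, $h$ grows. This gives the first inequality.

Rule~(4) is applied only when $r\ge3d+2$, so $3d\le r+2$ holds after it. When a huge item goes to a regular bin, either $t$ grows or $d=0$. This gives the second inequality.

(iv) One step increases $r-3e$ by at most $4$.
\qed
\end{proof}

\noindent{\bf Second phase.}
From now on, the numbers $e,r,\ell,d,h,t$ and the bin types refer to the end of the first phase. For example, an ``empty bin'' is a bin that was empty at that time. The only exception is that a huge-item bin stops being unfinished when its size reaches $12-5\theta$. The tiny bin, if it exists, is denoted by $T$. Items of the second phase are \emph{new}.

\begin{definition}
Write $r=3e+\lambda$ with $0\le\lambda\le3$. Order the regular bins with the low bins last. In this order, put $\lambda$ of them into block $\calB_1$ and three into each of the blocks $\calB_2,\dots,\calB_{e+1}$. Append an empty bin to each block except the last.

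Go through the blocks that have three regular bins, from the last one backwards. As long as double bins remain, insert one right after the first regular bin of the block. Put all double bins left after this at the beginning of $\calB_1$.

A block is \emph{paired} if it contains a double bin, and \emph{plain} otherwise. A regular bin is \emph{guarded} if the next bin of its block is double.

The list $\calL$ consists of the bulky bins in order of opening, then $T$, then $\calB_1,\dots,\calB_{e+1}$.
\end{definition}

With $Z$, $D$ and $E$ denoting regular, double and empty bins, a typical list is
\[
\underbrace{P_1,\dots,P_p}_{\text{bulky}},\ T,\
\underbrace{Z,Z,E,\ \ Z,Z,Z,E}_{\text{plain blocks}},\
\underbrace{Z,D,Z,Z,E,\ \ Z,D,Z,Z}_{\text{paired blocks}} .
\]
All plain blocks precede all paired blocks. A paired block has at most two unguarded regular bins, and they follow all its double bins.

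The \emph{active prefix} is the part of $\calL$ before the first non-double bin that contains a huge item. It is all of $\calL$ if there is no such bin.

\algobox{{\bf Second-phase algorithm:}

Pack the next item $i$ by the first rule that succeeds.
\begin{compactenum}[(a)]
\item If $i$ is a small or quarter item, use an unfinished bin.
\item If $i$ is huge but not a top item, use a double bin with no new item.
\item If $i$ is huge, use First Fit on the reverse of $\calL$.
\item If $i$ is not huge, use First Fit on the active prefix.
\item Use any bin where $i$ fits and which is double or contains a huge item.
\end{compactenum}}

\begin{lemma}\label{l:suffix}
At all times, every non-double bin of $\calL$ outside the active prefix contains a huge item.
\end{lemma}
\begin{proof}
Suppose that a huge item $y$ is packed into a non-double bin $B$ of $\calL$ while a later non-double bin $B'$ has no huge item. The rule used is~(c), so $y$ does not fit into $B'$. If $B'$ is bulky, then $B$ is a bulky bin other than the last one. Hence $s(B)>9$ and $y$ does not fit into $B$. Otherwise $B'$ started the phase with size at most $6-4\theta$, so it contains a new item. This item was packed by rule~(d). It did not fit into $B$, so neither does $y$.
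\qed
\end{proof}

Suppose for a contradiction that the algorithm fails on an item $f$ of a valid input. We may assume that $f$ is the last item. By Lemma~\ref{l:suffix}, $f$ fits into no bin at all, so the total size of the items exceeds $m(18-s(f))+s(f)$. For $s(f)\le6+2\theta$ this is more than $m(12+\theta)$. Hence \emph{$f$ is large or huge}.

One situation is excluded by values alone.

\begin{lemma}\label{l:value}
Suppose that every non-bulky bin contains a huge item. Then there is a bulky bin, and the last one contains a small or quarter item and no huge item.
\end{lemma}
\begin{proof}
Assume otherwise. Call $\max\{0,3-v(B)\}$ the deficit of a bin $B$. Only bulky bins have a deficit. We show that the total deficit is less than $v(f)$, which contradicts Lemma~\ref{l:opt}. This is clear if there is no bulky bin, so let $P$ be the last one.

At the end of the first phase, each bulky bin $B\ne P$ has size more than $9$. If it has a deficit at that time, it holds two medium items, or a medium and a half item. Then its deficit is at most $1$ and $s(B)\le12+\theta$. So no later bulky bin received a medium item in the first phase. It follows that the bins before $P$ have total deficit at most $1$, and no deficit if the first item of $P$ is medium.

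If $v(P)\ge5/2$, the total deficit is at most $3/2<v(f)$. Otherwise $P$ has no huge item, so by assumption it contains only bulky items. If it holds two medium items, the total deficit is $1$. If it holds only one item, then $f$ is huge because it does not fit into $P$. The total deficit is then $2$ if that item is medium, and at most $5/2$ if it is not.
\qed
\end{proof}

In particular, \emph{no unfinished bin exists when the algorithm fails}. Otherwise Lemma~\ref{l:first} gives $r=d=e=0$ and no tiny bin, and all new small and quarter items were packed by rule~(a). This contradicts Lemma~\ref{l:value}.

\begin{definition}
The \textbf{final bin} $F$ is the last bin of the final active prefix that is either not double, or is double and contains a new item but no huge item. The bins of $\calL$ before $F$ are \emph{front} bins, and those after $F$ are \emph{back} bins. If $F$ does not exist, all bins of $\calL$ are back bins.

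The \emph{fresh} items of a bulky bin are all its items. The fresh items of any other bin are its new items.
\end{definition}

\begin{lemma}\label{l:struct}
\begin{compactenum}[\rm(i)]
\item Let $B$ be $F$ or a front bin. No fresh non-huge item of $B$ fits into a bin before $B$.
\item If $F$ exists, it contains a fresh non-huge item, and each front bin has size more than $9$.
\item Each non-double back bin contains a huge item. Moreover, at least one of the following holds:
\begin{compactitem}
\item[\rm(H)] every double back bin contains a huge item;
\item[\rm(T)] every non-double back bin contains a top item.
\end{compactitem}
\end{compactenum}
\end{lemma}
\begin{proof}
(i) The active prefix only shrinks, so $B$ was always in it. Thus these items were packed by rule~(2) or rule~(d).

(ii) The first claim is clear if $F$ is bulky or double. Otherwise $F$ has a new item because $f$ does not fit into it, and $F$ has no huge item. The second claim now follows from (i).

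(iii) The first claim is Lemma~\ref{l:suffix}. Suppose that a double back bin $D$ has no huge item, and that a non-double back bin $B$ has a huge item $y$ that is not a top item. Rule~(b) failed for $y$, so $D$ had received a new item $z$ before $y$ arrived. By the choice of $F$, the bin $D$ is outside the final active prefix.

If $z$ was packed by rule~(d), it fit into no bin before $D$. Then no huge item is packed before $D$ later, and $D$ stays in the active prefix. So $z$ was packed by rule~(e). At that time $B$ had no huge item, so it was in the active prefix by Lemma~\ref{l:suffix}. Hence $z$ did not fit into $B$, and neither does $y$, a contradiction.
\qed
\end{proof}

For the analysis we now add $f$ to $F$, if $F$ exists, so that $s(F)>18$. Let $W_\beta$ be the total weight of all bins. We contradict Lemma~\ref{l:opt} by showing that $W_0\ge1/4$ or $W_1\ge1/4$.

We first collect bounds for single bins. The following lower bounds on $w_\beta$ are immediate from the size ranges:
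\begin{equation}\label{eq:table}
\begin{array}{l|cccc}
&\ \text{regular, not low}\ &\ \text{low}\ &\ \text{double}\ &\ \text{other}\ \\ \hline
\text{with a huge item}&1&0&3&-3\\
\text{with a top item}&3&3&3&0
\end{array}
\end{equation}
Every double bin has $w_\beta\ge-6-\beta$. The bins outside $\calL$ are huge-item bins that are not unfinished. They have $w_\beta\ge0$, and $h+t$ of them have $w_\beta\ge3$.

Put $\hw_\beta(B)=w_\beta(B)+1$ if $B$ is a low bin in a plain block, and $\hw_\beta(B)=w_\beta(B)$ otherwise. If there is a plain block, then the paired blocks contain the last $3d$ regular bins. So by Lemma~\ref{l:first}, plain blocks contain at most $3h+\Delta$ low bins, where $\Delta=1$ if $T$ exists and $\Delta=2$ otherwise. We obtain
\begin{equation}\label{eq:W}
W_\beta\ge w_\beta(\calL)+3t\qquad\text{and}\qquad W_\beta\ge\hw_\beta(\calL)+3t-\Delta .
\end{equation}

\begin{definition}
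The \emph{shortfall} of a front bin $B$ is $\sigma(B)=12-s(B)$. The \textbf{critical bin} $C$ is the first front bin with $\sigma(C)\ge2\theta$, if there is one. For a bin $B$ after $C$ and not after $F$, let $\mu(B)$ be the largest shortfall of a bin before $B$.
\end{definition}

By Lemma~\ref{l:struct}(ii), all shortfalls are less than $3$. Hence every front bin has a fresh item, and every bulky or empty front bin has at least two. All front bins before $C$ have $w_0\ge0$, and so do all front bins if $C$ does not exist. Also $w_0(C)\ge-\sigma(C)>-3$ and $w_0(F)\ge6+10\theta$.

Let $B$ be after $C$ and not after $F$. By Lemma~\ref{l:struct}(i), its fresh non-huge items have size more than $6+\mu(B)\ge6+2\theta$, so they are large. The item $f$ has size more than $6+\mu(F)$. Therefore a front bin $B$ after $C$ satisfies
\begin{equation}\label{eq:front}
w_\beta(B)\ge-\sigma(B)\qquad\text{and}\qquad
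w_\beta(B)\ge
\begin{cases}
\mu(B)-2&\text{if $B$ is regular and not low,}\\
\mu(B)-3&\text{if $B$ is low,}\\
\mu(B)&\text{if $B$ is double,}\\
2\mu(B)+\beta&\text{if $B$ is bulky or empty.}
\end{cases}
\end{equation}
For a double bin with a huge item, this follows from~\eqref{eq:table}. Likewise, if $C$ exists, then $k(F)\ge2$ and
\begin{equation}\label{eq:F}
w_\beta(F)\ge\beta+\max\{6,\ b+2\mu(F)\},
\end{equation}
where $b=6$ if $F$ is double, $b=4$ if $F$ is regular and not low, $b=3$ if $F$ is low, and $b=0$ otherwise.

We bound the weight of $\calL$ in pieces, starting from the back.

\begin{lemma}\label{l:back}
Let $S_\beta$ be $3t$ plus the total weight $\hw_\beta$ of the back bins.
\begin{compactenum}[\rm(i)]
\item Let $F$ lie in a block. Then $S_\beta\ge3-\beta$ if $F$ is an empty bin, $S_\beta\ge-\beta$ if $F$ is a guarded regular bin, and $S_\beta\ge0$ otherwise.
\item If {\rm(H)} holds and $F$ does not lie in a block, then the blocks have total weight $\hw_\beta\ge0$.
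\end{compactenum}
\end{lemma}
\begin{proof}
We use~\eqref{eq:table}. Every block other than $\calB_1$ has three regular bins and at most one double bin.

Assume (H). In the back, regular and double bins have $\hw_\beta\ge0$ and empty bins have $\hw_\beta\ge-3$. Consider a block other than $\calB_1$ that lies entirely in the back. Its regular and double bins together have $\hw_\beta\ge3$. So each empty back bin is paid for by the next block. If $F$ is an empty bin, the $3$ from the next block is left over. This proves (ii), and (i) under (H).

Assume (T). In the back, regular bins have weight at least $3$, empty bins at least $0$, and double bins at least $-6-\beta$. So a block other than $\calB_1$ that lies entirely in the back has weight at least $3-\beta$. The back bins in the block of $F$ have nonnegative weights, with two exceptions. If $F$ is guarded, it is followed by a double bin and two regular bins, of total weight at least $-\beta$. If $F$ is one of the double bins at the beginning of $\calB_1$, the back contains all $r$ regular bins and at most $d-1$ double bins. In that case Lemma~\ref{l:first}(iii) gives $S_\beta\ge3(r+t)-7(d-1)\ge2d+1$.
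\qed
\end{proof}

\begin{lemma}\label{l:block}
The bin $F$ exists and lies in a block, and the bin $C$ exists.
\end{lemma}
\begin{proof}
Suppose that $F$ does not exist or is not in a block. Then all blocks are in the back and all front bins are bulky. By~\eqref{eq:front}, the front has weight $w_0\ge-\sigma(C)$, or $w_0\ge0$ if $C$ does not exist.

\mycase{Case 1: (H) fails.} Then (T) holds and $d\ge1$. Each double bin has $w_0\ge6-s(f)$, since $f$ does not fit into it. Hence $3t$ plus the weight $w_0$ of the back is at least
\[
3(r+t)+d\,(6-s(f))\ \ge\ d\,(15-s(f))-6\ \ge\ 9-s(f).
\]
If $F$ does not exist, add $f$ to any bin. This gives total weight $w_0\ge9$.

If $F$ exists, the front and $F$ together have weight $w_0\ge s(f)-6$. Without $C$, this follows from $w_0(F)\ge6+10\theta$. With $C$, it holds because $F$ contains $f$ and another item of size more than $6+\sigma(C)$. So $W_0\ge3$.

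\mycase{Case 2: (H) holds.} If $F=T$, then \eqref{eq:W} and Lemma~\ref{l:back}(ii) give $W_0\ge-3+6-1=2$. Otherwise all non-bulky bins contain a huge item. By Lemma~\ref{l:value}, $F$ is the last bulky bin and contains a small or quarter item. This item fits into no front bin, so $C$ does not exist. We get $W_0\ge6-3-1$ if $T$ exists, and $W_0\ge6-2$ if it does not.

\smallskip
Both cases contradict Lemma~\ref{l:opt}, so $F$ lies in a block. If $C$ did not exist, then \eqref{eq:W} and Lemma~\ref{l:back}(i) would give $W_0\ge0+6+0-2$, again a contradiction.
\qed
\end{proof}

We turn to the blocks between $C$ and $F$. In the next lemma, a double bin pays for the shortfall of the bin it guards, and an empty bin pays for two shortfalls.

\begin{lemma}\label{l:paired}
Let $\calB$ be a paired block. Let $\calB'$ be the set of its bins that are after $C$ and not after $F$. Let $\gamma\in[0,3]$ satisfy $\gamma\le\mu(B)$ for all $B\in\calB'$.
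\begin{compactenum}[\rm(i)]
\item If $F\notin\calB$, then $w_\beta(\calB')\ge0$.
\item If $F\in\calB$, then $w_\beta(\calB')+S_\beta\ge\beta+\max\{9/2,\ 3/2+2\gamma\}$.
\end{compactenum}
\end{lemma}
\begin{proof}
We use~\eqref{eq:front}. Double front bins in $\calB'$ have nonnegative weight. If a guarded bin $Z\in\calB'$ is followed by a double front bin $D$, then $w_\beta(Z)+w_\beta(D)\ge-\sigma(Z)+\mu(D)\ge0$.

(i) If $\calB'$ is non-empty, it ends with the empty bin $E$ of $\calB$. The at most two unguarded regular bins have weight at least $-\mu(E)$ each, and $w_\beta(E)\ge2\mu(E)$.

(ii) Let $X=w_\beta(\calB')+S_\beta$ and $\mu=\mu(F)$, so that $\mu\ge\gamma$. We apply~\eqref{eq:F} and Lemma~\ref{l:back}(i).

\mycase{$F$ is double.} Only the bin guarded by $F$ can be unpaid. Hence $X\ge-\mu+(\beta+6+2\mu)\ge\beta+6+\gamma$, which suffices as $\gamma\le3$.

\mycase{$F$ is a guarded regular bin.} No bin is unpaid, so $X\ge\max\{6,\,3+2\gamma\}$. This suffices as $\beta\le1$.

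\mycase{$F$ is an unguarded regular bin.} At most one regular bin is unpaid. Its weight is at least $-\mu$ and at least $\gamma-3$. Hence
\[
X\ge\beta+\max\{6,\,3+2\mu\}-\min\{\mu,\,3-\gamma\}.
\]
This is at least $\beta+9/2$, both for $\mu\le3/2$ and for $\mu\ge3/2$. If $\gamma\ge3/2$, it is also at least $\beta+3+2\gamma-3/2$.

\mycase{$F$ is an empty bin.} At most two regular bins are unpaid, each of weight at least $\gamma-3$. If there are two, $Z$ before $Z'$, their total weight is also at least $-\sigma(Z)+\mu(Z')-3\ge-3$. Hence
\[
X\ge-\min\{3,\,6-2\gamma\}+(6+\beta)+(3-\beta)=\max\{6,\,3+2\gamma\}. \tag*{\qed}
\]
\end{proof}

If $C$ lies in a paired block, we can finish using $w_0$. The bins before $C$ have nonnegative weight, and $w_0(C)\ge-3$. All blocks from $C$ on are paired. So Lemma~\ref{l:paired} with $\gamma=0$ and the first inequality of~\eqref{eq:W} give $W_0\ge-3+9/2$, a contradiction.

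From now on, \emph{$C$ is not in a paired block}, and we use $w_1$. Note that no double bin precedes $C$. We define a number $\gamma$ as follows.
\begin{compactitem}
\item If $C$ is regular, $\gamma=0$.
\item If $T$ exists and comes after $C$, $\gamma=\max\{\sigma(C),\sigma(T)\}$.
\item Otherwise $\gamma=\sigma(C)$.
\end{compactitem}
Then $\mu(B)\ge\gamma$ for every bin $B$ of a block that is after $C$ and not after $F$. Put
\[
\alpha=\max\{1,\gamma\}\in[1,3),\qquad c(\alpha)=\max\{1+\alpha,\ 2+\alpha/2\}.
\]
Let $\tau=1$ if $T$ exists, and $\tau=0$ otherwise.

\begin{lemma}\label{l:head}
Let $\calA$ consist of $C$, all bins before $C$, all bulky bins, and $T$. If $C$ is not regular, then $w_1(\calA)\ge-c(\alpha)-\alpha\tau$. If $C$ is regular, then $w_1(\calA)\ge-c(\alpha)-\alpha\tau-\sigma(C)$.
\end{lemma}
\begin{proof}
Bulky bins after $C$ have nonnegative weight by~\eqref{eq:front}. Each bin before $C$ has $w_1\ge-1$. So if $T$ exists and $T\ne C$, then $w_1(T)\ge-\alpha$, whether $T$ is before or after $C$. It remains to consider $C$ and the bins before it, apart from such a bin $T$.

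Call a bin before $C$ \emph{weak} if its weight $w_1$ is negative. A weak bin has size in $(12-2\theta,\,13)$ and count $k\le1/2$. Let $A$ be the first weak bin, if any. The fresh items of later front bins have size more than $18-s(A)>5$.

Let $B\ne T$ be a later weak bin. It cannot be regular. Indeed, with two fresh items its size would exceed $13-5\theta$, making its weight positive, and a lone fresh item would be large. So $B$ is bulky or empty, and it has exactly two items. They are not both medium, since $s(B)>12-2\theta$. As $k(B)\le1/2$, they are a medium and a half item. Thus $w_1(B)\ge-1/2$ and $s(B)\le12+\theta$. The fresh items of all later front bins therefore have size more than $6-\theta$. In particular, there is at most one such bin $B$.

Write $a=\sigma(C)$, so that $w_1(C)\ge k(C)-1-a$.

Suppose that $C$ is bulky or empty. Then it has at least two fresh items. Hence $B$ does not exist, as otherwise $s(C)>12-2\theta$. If $A$ exists, then $12-a>2(18-s(A))$, which gives $w_1(A)\ge a/2-1$. So the total weight is at least
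\[
-1-a-\max\{0,\,1-a/2\}=-\max\{1+a,\ 2+a/2\}\ge-c(\alpha).
\]

Suppose that $C$ is tiny or regular. If $B$ exists, then $k(C)\ge1/2$. So in any case the total weight is at least $-2-a\ge-c(\alpha)-a$. This is the claim for regular $C$. For $C=T$ we use $a\le\alpha=\alpha\tau$.
\qed
\end{proof}

We charge the extra term $\sigma(C)$ of a regular bin $C$ to its block. Define the \emph{loss} of a regular front bin $Z$ in a plain block by
\[
L(Z)=\begin{cases}
0&\text{if $Z$ is before $C$,}\\
\sigma(C)&\text{if $Z=C$,}\\
-\hw_1(Z)&\text{if $Z$ is after $C$.}
\end{cases}
\]
Let $L(\calB)$ be the total loss in a plain block $\calB$.

\begin{lemma}\label{l:plain}
Let $\calB$ be a plain block.
\begin{compactenum}[\rm(i)]
\item If the empty bin $E$ of $\calB$ is a front bin after $C$, then $w_1(E)\ge L(\calB)$.
\item If $F\in\calB$, then $\hw_1(F)+S_1-L(\calB)\ge3+2\alpha$.
\end{compactenum}
\end{lemma}
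\begin{proof}
Ignore the bins before $C$. Every remaining regular front bin $Z$ of $\calB$ has $L(Z)\le\sigma(Z)<3$. If $Z$ is after $C$, then \eqref{eq:front} also gives
\[
L(Z)\le2-\mu(Z)\le2-\gamma .
\]
So for $Z$ before $Z'$ we have $L(Z)+L(Z')\le\sigma(Z)+2-\mu(Z')\le2$. Consequently, among three losses the smallest is at most $1$, and always $L(\calB)\le3$.

(i) The two largest losses are at most $\mu(E)$ each, and a third one is at most $1$. By~\eqref{eq:front}, $w_1(E)\ge2\mu(E)+1$.

(ii) Suppose that $F$ is regular. By~\eqref{eq:F} and Lemma~\ref{l:back}(i),
\[
\hw_1(F)\ge\max\{7,\ 5+2\mu(F)\}\ge5+2\alpha\qquad\text{and}\qquad S_1\ge0.
\]
There are at most two losses. Their sum is at most $2$, which proves the claim, unless the only loss is that of $C$. In that case $\alpha=1$ and $L(\calB)\le\mu(F)$. The claim then follows from $\max\{7,\,5+2\mu(F)\}-\mu(F)\ge6$.

Suppose that $F$ is an empty bin. Then $\hw_1(F)+S_1\ge7+2=9$. If $\alpha=1$, we use $L(\calB)\le3$. If $\alpha>1$, then $C$ is not regular and each loss is at most $2-\alpha$. We obtain the lower bound $\min\{9,\,3+3\alpha\}\ge3+2\alpha$.
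\qed
\end{proof}

It remains to add up the pieces in the second inequality of~\eqref{eq:W}. Lemma~\ref{l:head} covers $\calA$, with the loss of a regular bin $C$ moved to its block. By Lemmata~\ref{l:paired}(i) and~\ref{l:plain}(i), the remaining contribution of each block before the block of $F$ is nonnegative. Let $X$ be the remaining contribution of the block of $F$ and of all later bins, plus $3t$. Since $\alpha\tau+\Delta\le\alpha+1$, we get
\[
W_1\ \ge\ X-c(\alpha)-\alpha-1\ =\ X-\max\{2+2\alpha,\ 3+3\alpha/2\}.
\]

If $F$ lies in a plain block, then $X\ge3+2\alpha$ by Lemma~\ref{l:plain}(ii). Hence $W_1\ge\min\{1,\alpha/2\}\ge1/2$.

If $F$ lies in a paired block, then $X\ge\max\{11/2,\ 5/2+2\alpha\}$ by Lemma~\ref{l:paired}(ii). For $\alpha\le3/2$ this gives $W_1\ge11/2-21/4=1/4$. For $\alpha\ge3/2$ it gives $W_1\ge\min\{1/2,\,(\alpha-1)/2\}\ge1/4$.

Each case contradicts Lemma~\ref{l:opt}. Hence the algorithm packs every valid input, and Theorem~\ref{thm:main} is proved.
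\qed

\section{Conclusions}

The stretching factor $3/2$ is not optimal for any number of bins, and a single smaller constant works for all $m$. We have not tried to optimize the constant $400$.

The factor $1/m$ in our margin is inherent in the analysis. The proof has constant slack in total, but no slack per block. For example, take three regular bins of size $4$ with one item of size $7$ each, followed by a bin with two items of size $7$. Up to terms of order $\theta$, this block has weight $w_1=0$. So a loss of order $\theta$ in every bin can only be paid for when $\theta=O(1/m)$.

A natural next goal is a substantial margin for all $m$, such as a stretching factor of $1.49$. For our approach, this would require slack in every block, without creating many more partly filled bins. The value of $R(m)$ remains unknown for every $m\ge3$.

\end{document}
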